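# Elementary Languages are Higher-Order, up to Padding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of recognizing the language of a fixed higher-order grammar depends on a syntactic restriction called safety. Safe grammars of all orders generate context-sensitive languages, and so do unsafe grammars up to order three. A recent preprint shows that this does not extend to all unsafe grammars, by giving a 2-EXPTIME-complete language of order at most seven.

We determine the complexity of the whole class. We give a fixed polynomial padding $L\mapsto L^\sharp$ such that $L$ is elementary if and only if $L^\sharp$ is generated by a higher-order grammar, and we show that order $k+5$ suffices for all of $k$-EXPTIME. It follows that context-sensitivity fails at order six, even over a one-letter alphabet. The proof turns sharing, a technique for speeding up evaluators, into a storage device.

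## I. Introduction

Higher-order grammars extend context-free grammars by letting nonterminals take simply typed arguments, functions included [4]. They model nondeterministic functional programs, and they correspond to collapsible pushdown automata [7]. A basic question about any kind of grammar is how hard its languages are: the grammar is fixed, and one has to decide whether it generates a given word.

The obstacle is silent work. Between two letters, a higher-order grammar may take a huge number of steps that print nothing. The general algorithm handles them in $(r-1)$-fold exponential time at order $r$ [11]. This is optimal when the grammar is part of the input, but it need not be optimal for any single grammar.

*Safe Grammars.* For safe grammars it is indeed far from optimal. Inaba and Maneth proved that their languages are in NP and in deterministic linear space, at every order [9]. Roughly, the silent work of a safe grammar can be precomputed.

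*Unsafe Grammars.* Kobayashi, Inaba, and Tsukada proved that unsafe word languages are context-sensitive up to order three [10]. The general case stayed open for years, see [12]. It was answered negatively in December 2026, by a grammar of order at most seven with a 2-EXPTIME-complete language [15]. That result raises three questions. How far up does the complexity of higher-order languages go? At which order does context-sensitivity fail? Does the failure need a structured output, or is it visible from the lengths of the words alone?

### A. Contributions of the Paper

We answer the first and the third question, and improve the bound for the second. Let

$$\Phi(N):=N^4+N^3+N^2,\qquad \mathrm{pad}(n):=\Phi(n+2).$$

For $L\subseteq\Sigma^*$ and a letter $\#\notin\Sigma$, define

$$L^\sharp:=\{x\#^m \mid x\in\Sigma^*,\ \mathrm{pad}(|x|)<m\le \mathrm{pad}(|x|+1)\}\ \cup\ \{x\#^{\mathrm{pad}(|x|)}\mid x\in L\}.$$

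The first part does not depend on $L$. The second is $L$ with polynomial padding.

Our main result is that, for $k\ge1$, **if $L$ is in $k$-EXPTIME then $L^\sharp$ is generated by a grammar of order $k+5$** (Theorem VII.2). It has the following consequences.

- *Characterization.* A language $L$ is elementary if and only if $L^\sharp$ is higher-order. For every $k\geq 1$ there is a $k$-EXPTIME-complete language of order $k+5$ (Corollary VIII.1).
- *Order six.* There are word languages of order six, and tree languages of order five, that are not context-sensitive (Corollary VIII.4).
- *One letter.* The word language can be taken over a one-letter alphabet. So safety restricts even the sets of lengths that grammars generate (Theorem VIII.2, Corollary VIII.4).

We do not settle context-sensitivity at orders four and five. Nor do we find the exact exponential level of order $r\ge6$, which we only place between $r-5$ and $r-1$.

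### B. Sharing Meets Choice

The sharing we use resembles that in Accattoli, Condoluci, and Sacerdoti Coen's work on strong call-by-value [1]. Their machine evaluates a subterm once, while it is shared, so that one transition accounts for the steps of all its copies. They call this *implosive sharing*.

In the deterministic λ-calculus, implosive sharing only saves time. With nondeterminism it becomes observable, because a choice made in a shared subterm binds all the copies. In particular, $N$ shared evaluations give at most $N$ distinct results, however many copies are made. If $N$ distinct results do come out, then no evaluation was wasted or repeated. We use this count to give a grammar exact counters, which it can update any number of times without printing.

Our correctness proof has the shape of what [1] calls a *relaxed implementation*. One direction of the simulation holds step by step, and the other holds only for whole runs. No theorem of [1] is needed.

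### C. Related Work

*About Higher-Order Languages.* The closest work is [15]. The existence of higher-order languages that are not context-sensitive, and hence not safe, is due to that paper, and the case $k=2$ of our Corollary VIII.1 recovers its main theorem. We compare with its stated result only, and we do not claim that our way of storing data is unrelated to the one used there.

Safety does not restrict word languages at order two [2], while it does restrict deterministic automata [12]. Our source of hardness is Engelfriet's theorem on multi-head iterated pushdown automata [6]. His automata can reread their input, and a grammar cannot. Our work consists in supplying the heads.

*About the Ingredients.* The difference between choosing once and choosing at each use is classical [8], as is simulating call-by-value in call-by-name with continuations [13]. Running an unreliable simulation and checking at the end that nothing was lost is familiar from lossy counter machines [14]. Our final check uses the folklore fact that each tangent to a parabola touches it at one point only.

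*Proofs.* All proofs are in the Appendix.

## II. Higher-Order Grammars

*Syntax.* Types are given by $A,B::=o\mid A\to B$, with $\mathrm{ord}(o)=0$ and $\mathrm{ord}(A\to B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B))$. A *grammar* over a finite alphabet has:

- a terminal $a:o\to o$ for each letter $a$, and an end marker $\mathsf e:o$;
- finitely many typed nonterminals, including a start symbol of type $o$;
- finitely many rules $F\,x_1\cdots x_n\to r$, where both sides have type $o$ and $r$ is built by application from terminals, nonterminals, and the $x_i$.

A nonterminal may have several rules or none. The order of a grammar is the largest order of its nonterminals.

*Runs.* Closed terms of type $o$ form a labelled transition system:

$$F\,\bar t\ \xrightarrow{\ \varepsilon\ }\ r\{\bar x\leftarrow\bar t\}\quad\text{for each rule }F\,\bar x\to r,\qquad\qquad a\,t\ \xrightarrow{\ a\ }\ t .$$

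A run is *complete* if it ends in $\mathsf e$. We write $\mathcal L(t)$ for the set of words spelled by the complete runs from $t$, and $\mathcal L(G)$ for that of the start symbol of $G$. This is the usual call-by-name semantics [3]. A language *has order $r$* if a grammar of order at most $r$ generates it.

*Factorizations.* We summarize pieces of runs as follows. Let $X$ be a set of pairs $v\cdot t'$ of a word and a closed term of type $o$, where $t'$ alone stands for $\varepsilon\cdot t'$. We write $t\Rightarrow X$ when both of the following hold:

1. for every $v\cdot t'\in X$, some run from $t$ to $t'$ spells $v$;
2. every complete run from $t$ begins with a run from $t$ to $t'$ spelling $v$, for some $v\cdot t'\in X$.

**Lemma II.1** (Factorizations).

1. *Base:* $t\Rightarrow\{t\}$, $\ a\,t\Rightarrow\{a\cdot t\}$, and $F\,\bar t\Rightarrow\{r\{\bar x\leftarrow\bar t\}\mid F\,\bar x\to r\text{ is a rule}\}$.
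2. *Composition:* if $t\Rightarrow X$ and $t'\Rightarrow X_{t'}$ for all $v\cdot t'\in X$, then $t\Rightarrow\{vv'\cdot t''\mid v\cdot t'\in X,\ v'\cdot t''\in X_{t'}\}$.
3. *Languages:* if $t\Rightarrow X$ then $\mathcal L(t)=\bigcup_{v\cdot t'\in X}v\,\mathcal L(t')$.

*Complexity.* Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-EXPTIME is $\bigcup_c\mathrm{DTIME}(\exp_k(n^c))$, and a language is *elementary* if it is in $k$-EXPTIME for some $k$. The context-sensitive languages are those in $\mathrm{NSPACE}(O(n))$, which is contained in $\mathrm{DTIME}(2^{O(n)})$.

**Proposition II.2** (Upper bound, from [11]). *Every language of order $r\ge2$ is in $(r-1)$-EXPTIME.*

## III. Heads and Control Grammars

Let $\Gamma:=\Sigma\cup\{\vdash,\dashv\}$. The *tape* of $x\in\Sigma^*$ is $y=y_1\cdots y_N:={\vdash}x{\dashv}$, so that $N=|x|+2$. We write $[N]$ for $\{1,\dots,N\}$.

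*Instructions.* Fix a number $d$ of heads. An *instruction* is a triple $\theta=(h,\sigma,\delta)\in\Theta:=[d]\times\Gamma\times\{-1,0,1\}$. It tests that head $h$ is on $\sigma$, and then moves it by $\delta$. Formally, for $H,H'\in[N]^d$, we write $H\to_\theta H'$ if $y_{H_h}=\sigma$, $H'_h=H_h+\delta$, and $H'$ agrees with $H$ elsewhere. A word of instructions is *valid on $x$* if it labels a path from $(1,\dots,1)$.

We use two published results. In both, a 1-iterated pushdown is an ordinary pushdown.

- Engelfriet [6]: the languages accepted by nondeterministic two-way multi-head automata with a $(k+1)$-iterated pushdown are exactly those in $k$-EXPTIME.
- Damm and Goerdt [5]: the languages accepted by nondeterministic one-way automata with an $r$-iterated pushdown are exactly those of safe grammars of order $r$.

Together they separate the control of a computation from its access to the input.

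**Proposition III.1** (Control grammars). *Let $k\ge1$ and let $L\subseteq\Sigma^*$ be in $k$-EXPTIME. There are $d$ and a grammar $G$ over $\Theta$, of order at most $k+1$, such that $x\in L$ if and only if $\mathcal L(G)$ contains a word valid on $x$.*

From now on $k$, $L$, $d$, and $G$ are fixed. It remains to check validity inside a grammar, without printing the instructions.

## IV. A Taste of Shared Choices

This section is informal.

*Pools.* A *pool* is a nondeterministic procedure that returns a token. Compare two call-by-value ways of adding to a pool $q$ a token taken from a pool $p$:

$$\lambda().\,\big(p()\ \mathsf{or}\ q()\big)\qquad\text{and}\qquad \mathsf{let}\ j=p()\ \mathsf{in}\ \lambda().\,\big(j\ \mathsf{or}\ q()\big).$$

The first evaluates $p()$ again at every call, so it offers all the tokens of $p$. The second evaluates it once, in a shared position, so it adds one token only. After $N$ such *picks*, a pool that started empty offers at most $N$ tokens.

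*Counters.* Spread $N$ distinct tokens over two pools $A$ and $B$, and read the size of $A$ as a counter. A *pass* makes exactly $N$ picks from the old pools, and builds new pools from them.

Take $A=\{1\}$ and $B=\{2,3\}$. An honest pass picks once from $A$ and twice from $B$, and so learns that the counter is $1$. A pass may also pretend that the counter is $0$, by picking only from $B$. Then token $1$ disappears. If it pretends that the counter is $2$, then token $2$ or token $3$ disappears. A lost token never comes back, so one check at the end certifies all the passes.

*The Audit.* The check must work with a single letter. For each $i\in[N]$ we pick a token $j$ and print

$$i^2+j^2+2i(N-j)\;=\;2iN+(i-j)^2$$

letters. The left-hand side needs no subtraction if token $j$ carries the two numbers $j^2$ and $N-j$. The right-hand side shows that the total can be minimal only if every token $i$ is still available.

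## V. The Store Machine

We now make the counters precise, for a fixed tape $y$ of length $N$.

*Stores.* *Tokens* are the elements of $[N]$, and *colours* are the elements of $C:=\{0,1\}^d$. A *store* is a map $s$ from colours to sets of tokens. Its *support* is $\mathrm{supp}(s):=\bigcup_c s(c)$. A store is *full* if its support is $[N]$, and *exact* if every token has exactly one colour. The initial store $s_0$ gives every token the colour $(1,\dots,1)$ and no other.

*Scans.* Let $\theta=(h,\sigma,\delta)$. A word $(z_1,c_1,c'_1)\cdots(z_n,c_n,c'_n)$ over $\Gamma\times C\times C$ is a *$\theta$-scan* if there is $\ell$, with $\ell$ and $\ell+\delta$ in $[n]$, such that $z_\ell=\sigma$ and, for all $i$:

- $c_i$ and $c'_i$ agree outside bit $h$;
- bit $h$ of $c_i$ is $0$ if and only if $i<\ell$;
- bit $h$ of $c'_i$ is $0$ if and only if $i<\ell+\delta$.

The $\theta$-scans form a regular language. Indeed, the pairs of old and new $h$-bits must spell a word in $(0,0)^*(1,1)^+$, in $(0,0)^*(1,0)(1,1)^+$, or in $(0,0)^*(0,1)(1,1)^+$, for $\delta=0,1,-1$ respectively. The letter $\sigma$ must be at the first position whose old bit is $1$.

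*Transitions.* We write $s\leadsto_\theta s'$ if there are a $\theta$-scan $(y_1,c_1,c'_1)\cdots(y_N,c_N,c'_N)$ and tokens $j_i\in s(c_i)$ such that

$$s'(c)=\{j_i\mid c'_i=c\}\quad\text{for all }c\in C.$$

The tokens $j_i$ are not required to be distinct. The notation extends to words of instructions.

**Lemma V.1** (Invariant). *In an execution that starts from $s_0$ and ends in a full store, all stores are exact.*

*Read-Back.* An exact store $s$ reads back to the vector $s{\downarrow}$ whose $h$-th entry is one plus the number of tokens whose colour has $0$ as bit $h$. Thus $s_0{\downarrow}=(1,\dots,1)$.

**Lemma V.2** (One step). *Let $s$ be exact, with $s{\downarrow}\in[N]^d$.*

1. *Heads to stores: if $s{\downarrow}\to_\theta H'$, then $s\leadsto_\theta s'$ for some exact $s'$ with $s'{\downarrow}=H'$.*
2. *Stores to heads: if $s\leadsto_\theta s'$ and $s'$ is exact, then $s{\downarrow}\to_\theta s'{\downarrow}$.*

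The hypothesis on $s'$ in the second point cannot be checked locally. The invariant supplies it from the end of the execution.

**Theorem V.3** (Relaxed implementation). *A word $w\in\Theta^*$ is valid on $x$ if and only if $s_0\leadsto_w s$ for some full store $s$.*

## VI. Compiling the Store Machine

Here we build the parts of a grammar $\widehat G$ over $\Sigma\cup\{\#\}$. Its rules do not depend on $x$ or $N$. We use the following types.

| Role | Type | Order |
|---|---|---|
| printers | $\mathsf W:=o\to o$ | 1 |
| numerals | $\mathsf M:=\mathsf W\to\mathsf W$ | 2 |
| pools | $\mathsf P:=(\mathsf W\to\mathsf W\to o)\to o$ | 3 |
| continuations | $\mathsf T:=\mathsf P^{C}\to\mathsf P^{C}\to o$ | 4 |
| commands | $\mathsf U:=\mathsf T\to\mathsf T$ | 5 |

Here $\mathsf P^C\to A$ abbreviates one argument of type $\mathsf P$ for each colour. The variables have types $z:o$; $a,b,g:\mathsf W$; $m:\mathsf M$; $\kappa:\mathsf W\to\mathsf W\to o$; $p,q:\mathsf P$; $K:\mathsf T$; and $u,v:\mathsf U$. This determines the types of the nonterminals. A bar denotes a tuple, and alternative rules are separated by $\mid$.

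*Printers and Numerals.*

$$\begin{aligned}
\mathsf{Zero}\,g\,z&\to z & \mathsf{Succ}\,m\,g\,z&\to g\,(m\,g\,z)\\
\mathsf{Inc}\,b\,z&\to \#\,(b\,z) & \mathsf{Opt}\,z&\to z\ \mid\ \#\,z
\end{aligned}$$

Define the closed terms

$$m_0:=\mathsf{Zero},\quad m_{i+1}:=\mathsf{Succ}\,m_i,\qquad a_j:=m_j\,(m_j\,\#),\qquad b_0:=\mathsf{Zero}\,\#,\quad b_{i+1}:=\mathsf{Inc}\,b_i.$$

Let $m^0g:=g$ and $m^{e+1}g:=m\,(m^eg)$. Given a polynomial $\Psi$ with natural coefficients, write it as $N^{e_1}+\dots+N^{e_r}$, with repetitions, and let

$$\Psi\langle m,g\rangle\,t:=(m^{e_1}g)\big(\cdots((m^{e_r}g)\,t)\cdots\big).$$

A closed printer $g$ *prints* a set of words $V$ if $g\,t\Rightarrow\{w\cdot t\mid w\in V\}$ for all closed $t:o$.

**Lemma VI.1** (Printers). *If $g$ prints $V$, then $m_i\,g$ prints $V^i$, and $\Psi\langle m_N,g\rangle\,t\Rightarrow\{w\cdot t\mid w\in V^{\Psi(N)}\}$. Moreover, $a_j$ prints $\{\#^{j^2}\}$, $b_i$ prints $\{\#^i\}$, and $\mathsf{Opt}$ prints $\{\varepsilon,\#\}$.*

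*Pools.* The nonterminal $\mathsf{Nil}:\mathsf P$ has no rule. The others are:

$$\begin{aligned}
\mathsf{Add}\,a\,b\,p\,\kappa&\to \kappa\,a\,b\ \mid\ p\,\kappa\\
\mathsf{Bump}\,p\,\kappa&\to p\,(\mathsf{Shift}\,\kappa)\\
\mathsf{Shift}\,\kappa\,a\,b&\to\kappa\,a\,(\mathsf{Inc}\,b)
\end{aligned}$$

Let $I_0:=\mathsf{Nil}$ and $I_{j}:=\mathsf{Add}\,a_j\,b_0\,(\mathsf{Bump}\,I_{j-1})$. For a given $N$, token $j$ is represented by the two printers $a_j$ and $b_{N-j}$. The *pool terms* are $\mathsf{Nil}$, $I_N$, and $\mathsf{Add}\,a_j\,b_{N-j}\,p$ for $j\in[N]$ and $p$ a pool term. Their sets of tokens $\mathrm{set}(\cdot)$ are, respectively, $\emptyset$, $[N]$, and $\{j\}\cup\mathrm{set}(p)$.

**Lemma VI.2** (Pools). *For every pool term $p$ and closed $\kappa$, we have $p\,\kappa\Rightarrow\{\kappa\,a_j\,b_{N-j}\mid j\in\mathrm{set}(p)\}$.*

A *configuration* $\gamma=(\bar p,\bar q)$ consists of an old and a new pool term for each colour. Its store is $c\mapsto\mathrm{set}(p_c)$. It is *clean* if every $q_c$ is $\mathsf{Nil}$. We write $K\,\gamma$ for $K\,\bar p\,\bar q$.

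*Commands.* The nonterminal $\mathsf{Fail}:\mathsf U$ has no rule. The others are, for $c,c'\in C$:

$$\begin{aligned}
\mathsf{Skip}\,K\,\bar p\,\bar q&\to K\,\bar p\,\bar q\\
\mathsf{Seq}\,u\,v\,K\,\bar p\,\bar q&\to u\,(v\,K)\,\bar p\,\bar q\\
\mathsf{Or}\,u\,v\,K\,\bar p\,\bar q&\to u\,K\,\bar p\,\bar q\ \mid\ v\,K\,\bar p\,\bar q\\
\mathsf{Move}_{c,c'}\,K\,\bar p\,\bar q&\to p_c\,(\mathsf{Put}_{c'}\,K\,\bar p\,\bar q)\\
\mathsf{Put}_{c'}\,K\,\bar p\,\bar q\,a\,b&\to K\,\bar p\ \bar q[c'\leftarrow\mathsf{Add}\,a\,b\,q_{c'}]\\
\mathsf{Commit}\,K\,\bar p\,\bar q&\to K\,\bar q\ \overline{\mathsf{Nil}}
\end{aligned}$$

Here $\bar q[c'\leftarrow t]$ replaces the component $c'$ by $t$. We write $\bigvee$ for an iterated $\mathsf{Or}$, the empty one being $\mathsf{Fail}$.

The rules for $\mathsf{Move}$ and $\mathsf{Put}$ are the shared evaluation of Section IV, written with continuations. The pool $p_c$ chooses once, and the chosen token is stored for all later uses. Note that the argument $\mathsf{Add}\,a\,b\,q_{c'}$ has order 3 and contains parameters of order 1, which safety forbids.

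A closed command $u$ *realizes* a relation $R$ on configurations if

$$u\,K\,\gamma\Rightarrow\{K\,\gamma'\mid \gamma\,R\,\gamma'\}\quad\text{for all closed }K\text{ and all configurations }\gamma.$$

*Audit.* There is one rule for $\mathsf{Audit}$ for each $c\in C$:

$$\begin{aligned}
\mathsf{End}\,\bar p\,\bar q&\to\mathsf e\\
\mathsf{Audit}\,m\,K\,\bar p\,\bar q&\to p_c\,(\mathsf{Emit}\,m\,K\,\bar p\,\bar q)\\
\mathsf{Emit}\,m\,K\,\bar p\,\bar q\,a\,b&\to m\,(m\,\#)\,\big(a\,(m\,b\,(m\,b\,(K\,\bar p\,\bar q)))\big)
\end{aligned}$$

Let $Z_0:=\mathsf{End}$ and $Z_i:=\mathsf{Audit}\,m_i\,Z_{i-1}$.

**Lemma VI.3** (Audit). *If $\gamma$ has store $s$, then*

$$\mathcal L(Z_N\,\gamma)=\Big\{\#^{N^3+N^2+E}\ \Big|\ E=\sum_{i=1}^N(i-j_i)^2\text{ for some }j_1,\dots,j_N\in\mathrm{supp}(s)\Big\}.$$

*Compiling the Tape.* The grammar sees $x$ only once, while printing it. During that phase it builds, letter by letter, the commands that perform a pass over the tape.

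Take a finite automaton without ε-transitions for the $\theta$-scans of each $\theta$, and form their disjoint union. Let $Q$ be its states, $Q_0$ its initial states, and $Q_\theta$ the final states of the component of $\theta$. A *record* is a tuple $(\bar u,m,p,K)$ with one command $u_\xi$ for each $\xi\in Q$. For $\sigma\in\Gamma$, let

$$\mathrm{next}_\sigma(\bar u,m,p,K):=\big(\bar u',\ m',\ \mathsf{Add}\,(m'\,(m'\,\#))\,b_0\,(\mathsf{Bump}\,p),\ \mathsf{Audit}\,m'\,K\big),$$

where $m':=\mathsf{Succ}\,m$ and

$$u'_\xi:=\bigvee_{\xi'\xrightarrow{(\sigma,c,c')}\xi}\mathsf{Seq}\,u_{\xi'}\,\mathsf{Move}_{c,c'}.$$

The record $\rho_\varepsilon$ is $(\bar u,\mathsf{Zero},\mathsf{Nil},\mathsf{End})$, where $u_\xi$ is $\mathsf{Skip}$ for $\xi\in Q_0$ and $\mathsf{Fail}$ otherwise. For $w\in\Gamma^*$, let $\rho_{w\sigma}:=\mathrm{next}_\sigma(\rho_w)$. By construction, the record of the tape has the form

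$$\rho_y=(\bar u^{\,y},\,m_N,\,I_N,\,Z_N).$$

Finally, let $\mathrm{pass}_\theta(\bar u):=\mathsf{Seq}\,\big(\bigvee_{\xi\in Q_\theta}u_\xi\big)\,\mathsf{Commit}$.

**Lemma VI.4** (Passes). *The command $\mathrm{pass}_\theta(\bar u^{\,y})$ realizes a relation $R_\theta$ with the following property. If $\gamma$ is clean and has store $s$, then the $R_\theta$-successors of $\gamma$ are clean, and their stores are exactly the $s'$ such that $s\leadsto_\theta s'$.*

## VII. The Padding Theorem

*Running the Control Grammar.* We reinterpret $G$ so that it executes its instructions instead of printing them. Let $A^\dagger$ be the type $A$ with $o$ replaced by $\mathsf T$. Each nonterminal $F:A$ of $G$ gives a nonterminal

$$F^\dagger:\mathsf U^\Theta\to\mathsf T\to A^\dagger .$$

Given commands $\bar v=(v_\theta)_{\theta\in\Theta}$ and a continuation $K$, let $t^{\bar v,K}$ be the term $t$ with each $\theta$ replaced by $v_\theta$, $\mathsf e$ by $K$, and each $F$ by $F^\dagger\,\bar v\,K$. Each rule $F\,\bar x\to r$ of $G$ gives the rule

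$$F^\dagger\,\bar v\,K\,\bar x\,\bar p\,\bar q\ \to\ r^{\bar v,K}\,\bar p\,\bar q .$$

**Lemma VII.1** (Control). *Let each closed command $v_\theta$ realize $R_\theta$, and let $R_w$ be the composite of these relations along $w\in\Theta^*$. For every closed $K$, every closed term $t:o$ of $G$, and every configuration $\gamma$,*

$$\mathcal L(t^{\bar v,K}\,\gamma)=\bigcup\{\mathcal L(K\,\gamma')\mid w\in\mathcal L(t),\ \gamma\,R_w\,\gamma'\}.$$

*The Main Rules.* Let $S$ be the start symbol of $G$, and let

$$D(N):=\Phi(N+1)-\Phi(N)-1=4N^3+9N^2+9N+2.$$

The start symbol of $\widehat G$ is $\widehat S$. The remaining rules are the following, where $\sigma$ ranges over $\Sigma$:

$$\begin{aligned}
\widehat S&\to\mathsf{Read}\ \rho_\vdash\\
\mathsf{Read}\,\bar u\,m\,p\,K&\to\sigma\,\big(\mathsf{Read}\ \mathrm{next}_\sigma(\bar u,m,p,K)\big)\\
\mathsf{Read}\,\bar u\,m\,p\,K&\to\mathsf{Run}\ \mathrm{next}_\dashv(\bar u,m,p,K)\\
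\mathsf{Run}\,\bar u\,m\,p\,K&\to (m^4\#)\,\big(S^\dagger\,(\mathrm{pass}_\theta(\bar u))_{\theta\in\Theta}\,K\ \overline{\mathsf{Nil}}[(1,\dots,1)\leftarrow p]\ \overline{\mathsf{Nil}}\big)&&(\text{simulate})\\
\mathsf{Run}\,\bar u\,m\,p\,K&\to\Phi\langle m,\#\rangle\,\big(\#\,(D\langle m,\mathsf{Opt}\rangle\,\mathsf e)\big)&&(\text{fill})
\end{aligned}$$

The rule (simulate) reaches the shortest padding exactly when $x\in L$. Its dishonest runs print somewhat more. The rule (fill) generates all those longer paddings unconditionally, so that dishonest runs leave no trace in the language.

**Theorem VII.2** (Padding). *Let $k\ge1$ and let $L$ be in $k$-EXPTIME. Then $\widehat G$ has order at most $k+5$, and $\mathcal L(\widehat G)=L^\sharp$.*

## VIII. Complexity of Higher-Order Languages

Since $L$ and $L^\sharp$ are easily computed from each other, the padding theorem and the upper bound give a characterization.

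**Corollary VIII.1** (Characterization). *A language $L$ is elementary if and only if $L^\sharp$ is generated by a higher-order grammar. For every $k\ge1$, some language of order $k+5$ is $k$-EXPTIME-complete under polynomial-time reductions.*

*One Letter.* The paddings of inputs of different lengths occupy disjoint intervals. We can therefore forget the difference between the input and the padding.

**Theorem VIII.2** (One letter). *Let $k\ge1$, and let $J\subseteq\mathbb N$ be such that $\{1^n\mid n\in J\}$ is in $k$-EXPTIME. Then the language*

$$\{\#\}^*\setminus\{\#^{\,n+\mathrm{pad}(n)}\mid n\in J\}$$

*has order $k+5$.*

*Unconditional Lower Bounds.* EXPTIME-hardness alone is not known to exclude linear space. What matters is that the padding has degree four regardless of $L$, while $L$ may need time $2^{n^c}$ for any $c$.

**Proposition VIII.3** (Time lower bound). *For all $k,c\ge1$, some one-letter language of order $k+5$ is not in $\mathrm{DTIME}(\exp_k(n^c))$.*

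**Corollary VIII.4** (Order six).

1. *Words: some one-letter language of order six is not context-sensitive.*
2. *Lengths: the set of lengths of that language is not the set of lengths of any safe language, over any alphabet and of any order.*
3. *Trees: some tree language of order at most five, written in prefix notation, is not context-sensitive.*

## Technical Appendix

### A. Proofs of Section II (Grammars)

*Proof of Lemma II.1.* For the base cases, the empty run witnesses $t\Rightarrow\{t\}$. The terms $a\,t$ and $F\,\bar t$ are not $\mathsf e$, so every complete run from them begins with one of the listed transitions.

For composition, condition 1 follows by concatenating runs. For condition 2, cut a complete run from $t$ at a term $t'$ given by $X$. The rest is a complete run from $t'$, which we cut using $X_{t'}$.

For languages, condition 1 gives $\supseteq$ and condition 2 gives $\subseteq$. ∎

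The first two points are used without mention below.

*Proof of Proposition II.2.* Kobayashi and Ong [11] prove the following. It is decidable in $(r-1)$-fold exponential time whether the tree generated by a deterministic recursion scheme of order $r$ is accepted by an alternating parity tree automaton whose transitions use only disjunctions.

Replace the rules $F\,\bar x\to r_1,\dots,F\,\bar x\to r_n$ of each nonterminal by the single rule $F\,\bar x\to\mathsf{choice}_n\,r_1\cdots r_n$, where $\mathsf{choice}_n$ is a new terminal of arity $n\ge0$. In the resulting tree, the branches that end in $\mathsf e$ spell exactly the words of the language, once choice nodes are ignored.

Given a word $w$, take the automaton with states $0,\dots,|w|$ that selects one child at each choice node, matches the letters of $w$ in order, and accepts at $\mathsf e$ in state $|w|$. Give all states priority 1, so that infinite branches are rejected. This automaton is disjunctive, and it accepts the tree exactly when $w$ is generated. ∎

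### B. Proofs of Section III (Control Grammars)

*Proof of Proposition III.1.* By [6], $L$ is accepted by a nondeterministic automaton $\mathcal A$ with a $(k+1)$-iterated pushdown and some number $d$ of two-way heads. We use the usual conventions: the heads start on $\vdash$, stay on the tape, and do not sense each other, and acceptance is by final state.

Build a one-way automaton $\mathcal A'$ over $\Theta$ with the same storage. Consider a transition of $\mathcal A$ that requires the heads to be on $\sigma_1,\dots,\sigma_d$ and moves them by $\delta_1,\dots,\delta_d$. In $\mathcal A'$, it reads the word $(1,\sigma_1,\delta_1)\cdots(d,\sigma_d,\delta_d)$ through intermediate states, and performs the same storage test, storage operation, and change of state.

The accepting runs of $\mathcal A$ on $x$ correspond to the accepting runs of $\mathcal A'$ on words valid on $x$. By [5], the language of $\mathcal A'$ is generated by a grammar of order at most $k+1$. ∎

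### C. Proofs of Section V (Store Machine)

*Proof of Lemma V.1.* If $s\leadsto_\theta s'$, the definition gives

$$\mathrm{supp}(s')\subseteq\mathrm{supp}(s)\qquad\text{and}\qquad\sum_c|s'(c)|\le N.$$

The store $s_0$ also satisfies the second condition. By the first, if the last store is full then all stores are full. A full store with $\sum_c|s(c)|\le N$ gives each of the $N$ tokens exactly one colour. ∎

*Proof of Lemma V.2.* Let $\theta=(h,\sigma,\delta)$.

1. Let $\ell:=(s{\downarrow})_h$. By hypothesis, $y_\ell=\sigma$ and $\ell+\delta\in[N]$. Enumerate the tokens without repetition as $j_1,\dots,j_N$, starting with the $\ell-1$ tokens whose bit $h$ is $0$. Let $c_i$ be the colour of $j_i$. Let $c'_i$ be $c_i$ with bit $h$ set to $0$ if $i<\ell+\delta$, and to $1$ otherwise.

   This defines a $\theta$-scan, and the resulting store $s'$ is exact. It has $\ell+\delta-1$ tokens whose bit $h$ is $0$, and all other bits are unchanged. Hence $s'{\downarrow}=H'$.

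2. Take the scan, the position $\ell$, and the tokens $j_1,\dots,j_N$ that witness the transition. Since $s'$ is full, $j_1,\dots,j_N$ is a permutation of $[N]$. Since $s$ and $s'$ are exact, $c_i$ is the colour of $j_i$ in $s$, and $c'_i$ is its colour in $s'$.

   Counting the zeros in bit $h$ gives $(s{\downarrow})_h=\ell$ and $(s'{\downarrow})_h=\ell+\delta$. The other entries agree, because $c_i$ and $c'_i$ agree outside bit $h$. Finally, $y_\ell=\sigma$ and $\ell+\delta\in[N]$ by the definition of scans. ∎

*Proof of Theorem V.3.* If $w$ is valid, iterate Lemma V.2.1 from $s_0$. The last store is exact, and hence full. Conversely, if $s_0\leadsto_w s$ with $s$ full, then all stores of the execution are exact by Lemma V.1. Iterating Lemma V.2.2 gives a path labelled $w$ from $(1,\dots,1)$. ∎

### D. Proofs of Section VI (Compilation)

*Proof of Lemma VI.1.* We show by induction on $i$ that $m_i\,g$ prints $V^i$. For $i=0$ we have $m_0\,g\,t\Rightarrow\{t\}$. For the inductive step,

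$$m_{i+1}\,g\,t\Rightarrow\{g\,(m_i\,g\,t)\}\Rightarrow\{w\cdot(m_i\,g\,t)\mid w\in V\},$$

and the induction hypothesis applies. Hence $m_N^e\,g$ prints $V^{N^e}$, and the claim on $\Psi$ follows by composition.

The terminal $\#$ prints $\{\#\}$, so $a_j$ prints $\{\#^{j^2}\}$ and $b_0$ prints $\{\varepsilon\}$. The claim on $b_i$ follows by induction from the rule for $\mathsf{Inc}$, and the one on $\mathsf{Opt}$ from its two rules. ∎

*Proof of Lemma VI.2.* We first show, by induction on $n$ and for all closed $\kappa$, that

$$I_n\,\kappa\Rightarrow\{\kappa\,a_j\,b_{n-j}\mid 1\le j\le n\}.$$

For $n=0$, the nonterminal $\mathsf{Nil}$ has no rule, so $I_0\,\kappa\Rightarrow\emptyset$. For $n>0$, we have $I_n\,\kappa\Rightarrow\{\kappa\,a_n\,b_0,\ \mathsf{Bump}\,I_{n-1}\,\kappa\}$, and

$$\begin{aligned}
\mathsf{Bump}\,I_{n-1}\,\kappa&\Rightarrow\{I_{n-1}\,(\mathsf{Shift}\,\kappa)\}\\
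&\Rightarrow\{\mathsf{Shift}\,\kappa\,a_j\,b_{n-1-j}\mid 1\le j<n\}\\
&\Rightarrow\{\kappa\,a_j\,b_{n-j}\mid 1\le j<n\}.
\end{aligned}$$

This covers the pool terms $\mathsf{Nil}$ and $I_N$. The others follow by structural induction, from the two rules for $\mathsf{Add}$. ∎

*Proof of Lemma VI.3.* By Lemma VI.2 and then Lemma VI.1, for $i\ge1$,

$$\begin{aligned}
Z_i\,\gamma&\Rightarrow\{\mathsf{Emit}\,m_i\,Z_{i-1}\,\gamma\,a_j\,b_{N-j}\mid j\in\mathrm{supp}(s)\}\\
&\Rightarrow\{\#^{\,i^2+j^2+2i(N-j)}\cdot Z_{i-1}\,\gamma\mid j\in\mathrm{supp}(s)\}.
\end{aligned}$$

Moreover, $\mathcal L(Z_0\,\gamma)=\{\varepsilon\}$. The exponent equals $2iN+(i-j)^2$, and $\sum_{i=1}^N2iN=N^3+N^2$. We conclude by Lemma II.1.3. ∎

*Proof of Lemma VI.4.* We start with the basic commands.

- $\mathsf{Skip}$ realizes the identity, and $\mathsf{Fail}$ the empty relation.
- $\mathsf{Commit}$ realizes $(\bar p,\bar q)\mapsto(\bar q,\overline{\mathsf{Nil}})$.
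- If $u$ and $v$ realize $R$ and $R'$, then $\mathsf{Or}\,u\,v$ realizes $R\cup R'$, and $\mathsf{Seq}\,u\,v$ realizes $R$ followed by $R'$. For the latter, use the hypothesis on $u$ with continuation $v\,K$, and then the one on $v$ with continuation $K$.
- By Lemma VI.2, $\mathsf{Move}_{c,c'}$ realizes the relation $M_{c,c'}$ that sends $(\bar p,\bar q)$ to each $(\bar p,\ \bar q[c'\leftarrow\mathsf{Add}\,a_j\,b_{N-j}\,q_{c'}])$ with $j\in\mathrm{set}(p_c)$.

It follows by induction on $i$ that the command $u_\xi$ in the record $\rho_{y_1\cdots y_i}$ realizes the union of the composites $M_{c_1,c'_1};\cdots;M_{c_i,c'_i}$, taken over all words $(y_1,c_1,c'_1)\cdots(y_i,c_i,c'_i)$ that label a path from $Q_0$ to $\xi$.

The components of the automaton are disjoint, so the paths from $Q_0$ to $Q_\theta$ spell exactly the $\theta$-scans. Thus $\mathrm{pass}_\theta(\bar u^{\,y})$ realizes the union of these composites over the $\theta$-scans of $y$, followed by the relation of $\mathsf{Commit}$.

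Now start from a clean configuration with store $s$. The $N$ moves leave the old pools unchanged. The $i$-th move adds an arbitrary token $j_i\in s(c_i)$ to the new pool of colour $c'_i$, and the new pools start empty. After $\mathsf{Commit}$, the configuration is clean and its store is $c\mapsto\{j_i\mid c'_i=c\}$. This is the definition of $\leadsto_\theta$. ∎

### E. Proofs of Section VII (Padding Theorem)

*Proof of Lemma VII.1.* Write $t^*$ for $t^{\bar v,K}$. The translation commutes with substitution. A closed term $t:o$ of $G$ has one of three forms.

- (a) $t=\mathsf e$. Then $t^*\gamma=K\,\gamma$.
- (b) $t=\theta\,t'$. Then $t^*\gamma=v_\theta\,t'^*\,\gamma\Rightarrow\{t'^*\gamma'\mid\gamma\,R_\theta\,\gamma'\}$.
- (c) $t=F\,\bar t$. Then the transitions from $t^*\gamma$ are silent, and their targets are exactly the terms $t'^*\gamma$ such that $t\xrightarrow{\varepsilon}t'$ in $G$.

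For $\supseteq$, use induction on the length of a complete run of $G$ from $t$ that spells $w$. Each of its steps is matched by silent steps, through (c) or condition 1 in (b). At the end, (a) applies.

For $\subseteq$, take a complete run from $t^*\gamma$. Use lexicographic induction on its length and on the size of $t$.

- In case (a), take $w=\varepsilon$.
- In case (b), condition 2 gives a silent initial segment that ends in $t'^*\gamma'$ with $\gamma\,R_\theta\,\gamma'$. The rest of the run is no longer than the whole, and $t'$ is smaller than $t$. The induction hypothesis gives a word $w'\in\mathcal L(t')$, and we take $w=\theta w'$.
- In case (c), remove the first transition. The run gets shorter, and $\mathcal L(t')\subseteq\mathcal L(t)$. ∎

*Proof of Theorem VII.2.*

*Order.* The nonterminals of Section VI, as well as $\mathsf{Read}$ and $\mathsf{Run}$, take arguments of order at most 5. Hence they have order at most 6. An induction on types gives $\mathrm{ord}(A^\dagger)=\mathrm{ord}(A)+4$. So $F^\dagger$ has order at most $\max(6,(k+1)+4)=k+5$.

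*Reading.* By the rules for $\widehat S$ and $\mathsf{Read}$, every complete run first prints some $x\in\Sigma^*$ and reaches $\mathsf{Run}\ \rho_{{\vdash}x{\dashv}}$, and every $x$ is possible. Therefore

$$\mathcal L(\widehat G)=\bigcup_{x\in\Sigma^*}x\,\mathcal L(\mathsf{Run}\ \rho_{{\vdash}x{\dashv}}).$$

Fix $x$, with tape $y$ of length $N$. Recall that $\rho_y=(\bar u^{\,y},m_N,I_N,Z_N)$, that $\mathrm{pad}(|x|)=\Phi(N)$, and that $\mathrm{pad}(|x|+1)=\Phi(N+1)$.

*The rule (fill).* By Lemma VI.1, it generates exactly the words $\#^{\Phi(N)+1+i}$ with $0\le i\le D(N)$. These are the words $\#^m$ with $\Phi(N)<m\le\Phi(N+1)$.

*The rule (simulate).* It prints $\#^{N^4}$ and continues from $S^{\bar v,Z_N}\,\gamma_0$, where $v_\theta=\mathrm{pass}_\theta(\bar u^{\,y})$ and $\gamma_0$ is a clean configuration with store $s_0$.

By Lemma VI.4 and induction on $w$, the stores of the $R_w$-successors of $\gamma_0$ are exactly the $s$ with $s_0\leadsto_w s$. By Lemmas VII.1 and VI.3, the rule therefore generates exactly the words $\#^{\Phi(N)+E}$ such that

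$$E=\sum_{i=1}^N(i-j_i)^2,\qquad w\in\mathcal L(G),\qquad s_0\leadsto_w s,\qquad j_1,\dots,j_N\in\mathrm{supp}(s)$$

for some $w$, $s$, and $j_1,\dots,j_N$.

We always have $E<N^3\le\Phi(N+1)-\Phi(N)$. So every such word with $E>0$ is also generated by (fill).

The value $E=0$ requires $j_i=i$ for all $i$. It is therefore attained if and only if some $w\in\mathcal L(G)$ leads from $s_0$ to a full store. By Theorem V.3, this holds if and only if $\mathcal L(G)$ contains a word valid on $x$. By Proposition III.1, that is equivalent to $x\in L$. Hence $\mathcal L(\widehat G)=L^\sharp$. ∎

### F. Proofs of Section VIII (Complexity)

*Proof of Corollary VIII.1.* The map $x\mapsto x\#^{\mathrm{pad}(|x|)}$ is a polynomial-time reduction from $L$ to $L^\sharp$. Conversely, $L^\sharp$ is decidable in polynomial time with one query to $L$, on a prefix of the input.

If $L$ is elementary, Theorem VII.2 applies for some $k\ge1$. If $L^\sharp$ is higher-order, then it is elementary by Proposition II.2, and so is $L$. If $L$ is $k$-EXPTIME-complete, then so is $L^\sharp$, which has order $k+5$. ∎

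*Proof of Theorem VIII.2.* Let $L:=\{1^n\mid n\notin J\}$, which is in $k$-EXPTIME. In the grammar for $L^\sharp$, rename the terminal $1$ to $\#$. The runs of the new grammar are exactly the renamed runs of the old one. So it generates the words $\#^{n+m}$ such that $1^n\#^m\in L^\sharp$.

Let $\lambda(n):=n+\mathrm{pad}(n)$, a strictly increasing function. The first part of $L^\sharp$ contributes, for each $n$, all the lengths strictly between $\lambda(n)$ and $\lambda(n+1)$. The second part contributes $\lambda(n)$ for $n\notin J$. It remains to add finitely many rules for the start symbol, generating the lengths below $\lambda(0)$. ∎

*Proof of Proposition VIII.3.* Let $c':=4c+1$. By the time hierarchy theorem, there is a language $B\subseteq\{0,1\}^*$ that, on inputs of length $\ell$, is decidable in time $O(\exp_k(2^{(c'+2)\ell}))$ but not in time $O(\exp_k(2^{(c'+1)\ell}))$.

Let $J$ be the set of numbers whose binary expansion is $1w$ with $w\in B$. If $n$ has expansion $1w$ and $|w|=\ell$, then $2^\ell\le n<2^{\ell+1}$. Hence $\{1^n\mid n\in J\}$ is in $k$-EXPTIME. Let $L_J$ be the language of order $k+5$ given by Theorem VIII.2.

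Suppose that $L_J$ is in $\mathrm{DTIME}(\exp_k(n^c))$. We have $w\in B$ if and only if $\#^{\lambda(n)}\notin L_J$. Since $\lambda(n)=O(n^4)$, for large $\ell$ we have

$$\lambda(n)^c\le n^{c'}\le2^{c'(\ell+1)}\le2^{(c'+1)\ell}.$$

Writing down $\#^{\lambda(n)}$ takes time $2^{O(\ell)}$. So $B$ is decidable in time $O(\exp_k(2^{(c'+1)\ell}))$, a contradiction. ∎

*Proof of Corollary VIII.4.*

1. Take the language $L_J$ of Proposition VIII.3 for $k=1$ and $c=2$. It has order six and is not in $\mathrm{DTIME}(2^{n^2})$, which contains every context-sensitive language.

2. Every safe language is in deterministic linear space [9]. If one had the same set of lengths as $L_J$, we could accept $\#^n$ by guessing a word of length $n$ in it. This would put $L_J$ in $\mathrm{NSPACE}(O(n))$.

3. Asada and Kobayashi [3] prove that every word language of order $r+1$ is the set of frontiers of a tree language of order $r$. The trees use one binary symbol and nullary symbols, and a special one-node tree stands for the empty word. Apply this to $L_J$. A tree whose frontier has length $n\ge1$ has $2n-1$ nodes. If the tree language were context-sensitive, guessing such a tree would again put $L_J$ in $\mathrm{NSPACE}(O(n))$. ∎
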